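\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{case}[theorem]{Case}
\newtheorem{problem}[theorem]{Problem}

\title[Orbit-equivalence]{Orbit-equivalence and local rigidity of infinite primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two permutation groups on a set are \emph{orbit-equivalent} if they have the same orbits on its finite subsets. Lockett and Macpherson conjectured that two distinct closed primitive groups on a countably infinite set can be orbit-equivalent only if they belong to Cameron's list of five highly homogeneous groups. Their work leaves open the doubly transitive case.

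We prove the conjecture. We show, more strongly, that if a primitive group on an infinite set is not highly homogeneous, then every finite set is fixed pointwise by the setwise stabilizer of some finite superset. We also determine which closed transitive groups of countable degree with no non-trivial finite block can be recovered from their orbits on finite sets. Our main tool is the monomorphic decomposition, used as in the work of Laflamme, Pouzet, Sauer and Woodrow on siblings \cite{LPSW}.
\end{abstract}
\maketitle

\section{Introduction}

Two permutation groups on a set $E$ are \emph{orbit-equivalent} if they have the same orbits on the finite subsets of $E$. Orbits on finite \emph{tuples} determine a group up to its closure in the topology of pointwise convergence. Orbits on finite \emph{sets} need not do so. The symmetric group on $\Q$ and the automorphism group of the chain $\Q$ are both closed, and each has a single orbit on $n$-element sets for every $n$. Groups with this last property are called \emph{monomorphic}, or highly homogeneous. Cameron \cite{cameron} showed that there are just five closed ones on a countably infinite set, up to isomorphism (Theorem \ref{thm:cameron} below).

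Lockett and Macpherson \cite{LM} conjectured that nothing else occurs among primitive groups: if two distinct closed primitive groups on a countably infinite set are orbit-equivalent, then both are in Cameron's list. They proved that closed orbit-equivalent groups $H\leq G$ are equal when $G$ is primitive but not $2$-transitive. In that situation $G$ preserves a non-trivial binary relation, and their argument deals with graphs and tournaments. It goes through the following notion. A group $G$ is \emph{locally rigid} if each finite set $U$ has a finite superset $V$ such that every member of $G$ which maps $V$ onto itself fixes $U$ pointwise.

Our main result needs no bound on the degree of transitivity, and no assumption of closure, countability or oligomorphy.

\begin{theorem}\label{thm:main}
A primitive permutation group on an infinite set is monomorphic or locally rigid.
\end{theorem}

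This is an infinite counterpart of a theorem of Cameron, Neumann and Saxl \cite{CNS}: apart from the symmetric groups, the alternating groups and finitely many others, a finite primitive group admits a subset whose setwise stabilizer is trivial. Seress \cite{seress} listed the exceptions and derived the list of orbit-equivalent finite primitive groups. Those results use the classification of finite simple groups, whereas our proof is elementary.

The conjecture follows from Theorem \ref{thm:main} by an observation made in \cite{LM}.

\begin{theorem}\label{thm:conjecture}
Let $G$ and $H$ be distinct closed orbit-equivalent groups on an infinite set $E$, with $G$ primitive. Then $G$ and $H$ are monomorphic. In particular, if $E$ is countable then both are in Cameron's list.
\end{theorem}

\begin{proof}
Let $K$ be the group of all permutations which preserve each $G$-orbit of finite sets. It contains $G$ and $H$, so it is primitive, and it is orbit-equivalent to them. Suppose that $K$ is not monomorphic. Let $g\in K$, let $U$ be finite, and let $V\supseteq U$ be given by the local rigidity of $K$. Some $h\in H$ satisfies $h(V)=g(V)$. Then $h^{-1}g$ fixes $U$ pointwise, that is, $h$ and $g$ agree on $U$. As $H$ is closed, $g\in H$. Thus $H=K$ and likewise $G=K$, a contradiction.
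\end{proof}

The exceptions have an explanation which does not involve primitivity. Following \cite{LPSW}, write $x\simeq_G y$ if $F\cup\{x\}$ and $F\cup\{y\}$ lie in the same $G$-orbit for each finite $F\subseteq E\setminus\{x,y\}$. This is a $G$-invariant equivalence relation, whose classes are the \emph{monomorphic components} of $G$. A primitive group therefore has either one component, and is monomorphic, or only one-element components.

\begin{theorem}\label{thm:transitive}
Let $G$ be a closed transitive group on a countably infinite set, with no non-trivial finite block. Then $G$ is the only closed group orbit-equivalent to $G$ if and only if its monomorphic components are singletons.
\end{theorem}

\subsection{Ideas behind the proof}

We borrow our method from \cite{LPSW}, where it serves to count siblings. There, chainable sets are added to a structure by means of Ramsey's theorem and then cut down to various finite sizes. The monomorphic decomposition is canonical, so these sizes are invariants, and they tell the resulting structures apart. We use the same invariants to tell apart the pieces of a single finite set $V$: if the components of $V$ have different sizes, then the stabilizer of $V$ preserves each of them. For graphs and tournaments, indiscernible sets of different sizes also appear in \cite{LM}.

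To illustrate, let $G$ be the automorphism group of the Random graph and $U=\{u,u'\}$. Add an independent set of three vertices joined to $u$ only, and an independent set of four vertices joined to $u'$ only, with no edge between the two sets. The resulting graph has four components, namely the two added sets, $\{u\}$ and $\{u'\}$. Its automorphisms preserve both added sets, hence they fix $u$ and $u'$.

Two difficulties arise in general. First, it may be impossible to replace a point by many similar ones, as happens in a projective space over a finite field. This occurs only when some point is algebraic over finitely many others, and we turn that to our advantage. We attach to each $u\in U$ many disjoint tuples over which $u$ is algebraic. Once these tuples are made chainable, no added point is algebraic in the same way over many disjoint tuples. Thus $U$ can be recognized inside $V$, and a counting argument then distinguishes its points.

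Second, when points can be multiplied freely, a point of $U$ may fall into one of the large components. Adding further points to pull it out may create another component which absorbs it. We escape this regress by first constructing a set in which each point of $U$ is alone in its component. For that we find a ladder in a hypergraph preserved by $G$, and we place between consecutive points of the ladder a separating set which is as small as possible.

\subsection{Structure of the paper}
Section \ref{section:basic} gathers the definitions and the results that we quote. Section \ref{section:components} presents monomorphic components. Groups with algebraicity are treated in Section \ref{section:algebraic} (Theorem \ref{thm:algebraic}) and the others in Section \ref{section:free} (Theorem \ref{thm:free}). Theorems \ref{thm:main} and \ref{thm:transitive} are proved in Section \ref{section:proofs}. Section \ref{section:conclusion} contains an application to hypergraphs and some problems.

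\section{Basic definitions}\label{section:basic}

Throughout, $E$ is an infinite set. For relational structures we use the vocabulary of Fra\"{\i}ss\'e \cite{fraisse}. In particular, a \emph{local isomorphism} of a structure is an isomorphism between two of its restrictions. A family of $k$-element sets is regarded, when convenient, as a symmetric $k$-ary relation.

\subsection{Stabilizers, blocks, algebraicity}
Let $G$ be a permutation group on $E$. For $A\subseteq E$, we write $G_A$ for the setwise stabilizer and $G_{(A)}$ for the pointwise stabilizer of $A$; the stabilizer of a point $x$ is $G_x$. The group $G$ is \emph{closed} if it contains every permutation which agrees on each finite set with some member of $G$. A \emph{block} is a class of a $G$-invariant equivalence relation. A finite block is \emph{non-trivial} if it has at least two elements. A transitive group is \emph{primitive} if its only blocks are $E$ and the singletons.

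We say that $G$ \emph{has algebraicity} if, for some finite $A$, the group $G_{(A)}$ has a finite orbit on $E\setminus A$. We will often use the following separation lemma.

\begin{lemma}[Neumann \cite{neumann}]\label{lem:neumann}
Let $B$ and $C$ be finite subsets of $E$. If every point of $B$ has an infinite $G$-orbit, then $g(B)\cap C=\emptyset$ for some $g\in G$.
\end{lemma}

Cameron's theorem is needed only to name the exceptional groups.

\begin{theorem}[Cameron \cite{cameron}]\label{thm:cameron}
Up to isomorphism of permutation groups, the closed monomorphic groups on a countably infinite set are the symmetric group and the automorphism groups of the order, the betweenness relation, the circular order and the separation relation on $\Q$.
\end{theorem}

\subsection{Strings and chainability}
A \emph{string} of \emph{width} $\ell$ and \emph{length} $n$ is a sequence of $n$ pairwise disjoint $\ell$-tuples, each made of distinct points of $E$. These tuples are the \emph{cells} of the string. A \emph{substring} is any subsequence.

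Let $R$ be a relational structure on $E$ and let $A$ be a finite set. Consider finitely many strings, disjoint from each other and from $A$. If we choose for each string an increasing partial map from its set of indices to itself, we obtain a partial map of $E$ which sends cells to cells, coordinate by coordinate. The strings are \emph{chainable over $A$} if every such map, extended by the identity on $A$, is a local isomorphism of $R$. The next lemma is a standard form of Fra\"{\i}ss\'e's chainability theorem.

\begin{lemma}\label{lem:ramsey}
Fix a finite signature and integers $a,s,\ell,n$. There is an integer $N$ such that, for every $R$ of that signature and every $a$-element set $A$, any $s$ strings of width $\ell$ and length $N$, disjoint from each other and from $A$, have substrings of length $n$ which are chainable over $A$.
\end{lemma}

\begin{proof}
Let $r$ bound the arities. Colour each selection of $r$ cells from every string by the isomorphism type of the restriction of $R$ to $A$ and these cells, the points being enumerated in the natural order. By the product form of Ramsey's theorem, for $N$ large there are substrings of length $n+r$ on which the colour is constant. Keep the first $n$ cells of each. A tuple of length at most $r$ meets at most $r$ cells of each string. Complete these cells, and their images under the increasing maps, to selections of $r$ cells by adding the same discarded cells. The two selections have the same colour, so the tuple and its image satisfy the same relations.
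\end{proof}

\subsection{Trees and ladders}
Let $\rho\subseteq Y\times Z$. A \emph{tree of height $h$} for $\rho$ consists of elements $y_\eta\in Y$, indexed by the binary words $\eta$ of length $h$, and elements $z_s\in Z$, indexed by the shorter words $s$. We require that $(y_\eta,z_s)\in\rho$ when $\eta$ begins with $s1$, and that $(y_\eta,z_s)\notin\rho$ when $\eta$ begins with $s0$. The following fact comes from Shelah's work on stability; for this finite form see Hodges \cite[Lemma 6.7.9]{hodges}.

\begin{lemma}\label{lem:ladder}
For every $N$ there is an $h$ such that, if a relation $\rho\subseteq Y\times Z$ has a tree of height $h$, then there are $y_1,\dots,y_N\in Y$ and $z_1,\dots,z_N\in Z$ with $(y_i,z_j)\in\rho$ if and only if $i\leq j$.
\end{lemma}

\section{Monomorphic components of a permutation group}\label{section:components}

Monomorphic decompositions are due to Pouzet and Thi\'ery \cite{PT}. Their description by an equivalence relation is in \cite{OP}, and it is adapted to groups in \cite[Section 4]{LPSW}. We need a version relative to a subset of $E$ and to some of the orbits.

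Let $\mathcal O$ be a set of $G$-orbits of finite sets. A finite set $F$ \emph{separates} two points $x$ and $y$ if it contains neither of them and some member of $\mathcal O$ contains exactly one of $F\cup\{x\}$ and $F\cup\{y\}$. For $x,y\in V\subseteq E$, we write $x\simeq_V y$ if no subset of $V$ separates $x$ and $y$. If $V=E$ and $\mathcal O$ is the set of all orbits, this is the relation $\simeq_G$. A permutation $\pi$ of $V$ \emph{respects} $\mathcal O$ if, for every finite $X\subseteq V$, the sets $X$ and $\pi(X)$ belong to the same members of $\mathcal O$.

\begin{lemma}\label{lem:components}
The relation $\simeq_V$ is an equivalence relation. Its classes, called the \emph{components of $V$}, have the following properties.
\begin{enumerate}[{(a)}]
\item Every member of $G_V$ permutes the components of $V$.
\item Every permutation of $V$ which preserves each component respects $\mathcal O$.
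\item Suppose that the members of $\mathcal O$ consist of sets of size at most $k$. If $V'\subseteq V$ contains at least $k$ points of each component of $V$, then $\simeq_{V'}$ is the restriction of $\simeq_V$ to $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\neq y$, we have $x\simeq_V y$ exactly when the transposition $(x\,y)$ respects $\mathcal O$. Transitivity follows from the identity $(x\,z)=(x\,y)(y\,z)(x\,y)$. Item (a) is clear. A permutation as in (b) agrees on any finite set with a product of transpositions of equivalent points, which gives (b).

For (c), suppose that $F\subseteq V$ separates $x,y\in V'$. Then $|F|\leq k-1$. Since $x$ and $y$ lie in different components, each component has at least $k-1$ points in $V'\setminus\{x,y\}$. So some permutation of $V$ preserves each component, fixes $x$ and $y$, and sends $F$ into $V'$. By (b), the image of $F$ separates $x$ and $y$.
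\end{proof}

A point is \emph{alone in $V$} if it forms a component of $V$ by itself. In the absence of algebraicity, components can be enlarged at will.

\begin{lemma}\label{lem:inflate}
Suppose that $G$ has no algebraicity and that $\mathcal O$ is finite. Let $R$ be a structure of finite signature on $E$ whose relations include the members of $\mathcal O$. Let $U$ and $W$ be disjoint finite sets and let $n\geq1$. Then there are $n$-element sets $B_w$, $w\in W$, disjoint from each other and from $U$, such that:
\begin{enumerate}[{(a)}]
\item for every choice of points $b_w\in B_w$, some $g\in G_{(U)}$ satisfies $g(w)=b_w$ for all $w\in W$;
\item suitably ordered, the sets $B_w$ are strings of width one which are chainable over $U$;
\item each $B_w$ is contained in a component of $U\cup\bigcup_{w\in W}B_w$.
\end{enumerate}
These properties persist when the $B_w$ are replaced by non-empty subsets.
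\end{lemma}

\begin{proof}
Let $W=\{w_1,\dots,w_s\}$ and let $N$ be large. For $i=1,\dots,s$, let $B_{w_i}$ consist of $N$ points of the orbit of $w_i$ under the pointwise stabilizer of
\[
U\cup B_{w_1}\cup\dots\cup B_{w_{i-1}}\cup\{w_{i+1},\dots,w_s\}.
\]
This finite set does not contain $w_i$, so the orbit is infinite and disjoint from it. Moving $w_1,\dots,w_s$ one after the other gives (a). Lemma \ref{lem:ramsey} provides $n$-element subsets satisfying (b). By (b), two sets which have the same trace on $U$ and the same number of points in each $B_w$ belong to the same members of $\mathcal O$. This gives (c). The last assertion is clear.
\end{proof}

\section{Groups with algebraicity}\label{section:algebraic}

This section is devoted to the following result.

\begin{theorem}\label{thm:algebraic}
Let $G$ be a transitive group on an infinite set, with no non-trivial finite block. If $G$ has algebraicity, then it is locally rigid.
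\end{theorem}

Let $\overline a$ be an $\ell$-tuple of distinct points, and let $x$ be a point outside $\overline a$ whose orbit under the pointwise stabilizer of $\overline a$ has finite size $c$. By transitivity, $\ell\geq1$. Let $\rho$ be the $G$-orbit of $(x,\overline a)$. We call a tuple $\overline b$ a \emph{petal} of $y$ if $(y,\overline b)\in\rho$. Every point has a petal and lies in none of its own petals. Moreover,
\begin{equation}\label{eq:petal}
\text{each tuple is a petal of at most $c$ points.}
\end{equation}

\subsection{Adding strings of petals}

\begin{lemma}\label{lem:petals}
Suppose that:
\begin{enumerate}[{(a)}]
\item every point has infinitely many pairwise disjoint petals;
\item for all distinct points $u,u'$ there are infinitely many pairwise disjoint $\ell$-element sets, in each of which $u$ and $u'$ have different numbers of petals.
\end{enumerate}
Then $G$ is locally rigid.
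\end{lemma}

\begin{proof}
Let $U$ be finite. Set $M=(c+1)\ell+1$ and $d=\ell\binom{|U|}{2}$. For each $u\in U$, take a string whose cells are petals of $u$. For each pair of distinct points of $U$, take a string whose cells enumerate sets given by (b). These strings, say $s$ in number, can be chosen arbitrarily long, disjoint from each other and from $U$. By Lemma \ref{lem:ramsey} applied to $(E,\rho)$, we may suppose that they have length $M+d$ and are chainable over $U$.

For $\overline n=(n_1,\dots,n_s)$ with $0\leq n_j\leq M+d$, let $W(\overline n)$ be the union, over $j$, of the first $n_j$ cells of the $j$-th string.

\begin{claim}\label{claim:polynomial}
There is an $\overline n$, with all $n_j\geq M$, such that the points of $U$ have pairwise different numbers of petals inside $W(\overline n)$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:polynomial}.}
Select $i_j$ cells in the $j$-th string, for each $j$. Count the petals of $u$ which lie in the union of these cells and meet all of them. By chainability, this number $\alpha_u(i_1,\dots,i_s)$ does not depend on the selection. So the number of petals of $u$ inside $W(\overline n)$ is
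\[
P_u(\overline n)=\sum_{i_1+\dots+i_s\leq\ell}\alpha_u(i_1,\dots,i_s)\prod_{j=1}^s\binom{n_j}{i_j},
\]
a polynomial of degree at most $\ell$. If the $j$-th string was chosen for the pair $\{u,u'\}$, then $P_u$ and $P_{u'}$ differ at the $j$-th unit vector. The product of the differences $P_u-P_{u'}$, one for each pair, is thus a non-zero polynomial of degree at most $d$. It cannot vanish on the whole grid $\{M,\dots,M+d\}^s$.
\hfill$\Box$

\medskip
Fix such an $\overline n$ and set $V=U\cup W(\overline n)$.

\begin{claim}\label{claim:recognize}
A point of $V$ belongs to $U$ if and only if it has $M$ pairwise disjoint petals inside $V$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:recognize}.}
The points of $U$ have such petals by construction. Let $y$ belong to the $t$-th cell of the $j$-th string. Since $n_j\geq c+1$, there is an interval $J$ of $\{1,\dots,n_j\}$ which has $c+1$ elements and contains $t$. Let $X$ be the union of the cells of that string indexed by $J$.

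Suppose that $y$ has a petal $\overline b$ inside $V\setminus X$. For each $t'\in J$, the map which sends $t$ to $t'$ and fixes the indices outside $J$ is increasing. By chainability, $\overline b$ is therefore a petal of some point in each of the $c+1$ cells indexed by $J$, contrary to \eqref{eq:petal}. So every petal of $y$ inside $V$ meets $X$, and $|X|=(c+1)\ell<M$.
\hfill$\Box$

\medskip
Let $g\in G_V$. By Claim \ref{claim:recognize}, $g$ preserves $U$, and hence also $W(\overline n)$. By Claim \ref{claim:polynomial}, it fixes each point of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:algebraic}}
If some stabilizer $G_a$ has a finite orbit other than $\{a\}$, we choose $\rho$ with $\ell=1$. This leaves three cases.

\begin{case}
For every $u$, all orbits of $G_u$ on $E\setminus\{u\}$ are infinite.
\end{case}

Let $u\neq u'$, and let $B$ be the underlying set of a petal of $u$. Let $Z$ be the set of points other than $u$ which have a petal inside $B$. By \eqref{eq:petal}, $Z$ is finite. Given a finite set $C$, Lemma \ref{lem:neumann} provides $g\in G_u$ such that $g(B\cup Z)$ avoids $C\cup\{u'\}$. Then $g(B)$ avoids $C$, contains a petal of $u$, and contains no petal of $u'$. As $C$ is arbitrary, both hypotheses of Lemma \ref{lem:petals} hold.

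\begin{case}
We have $\ell=1$ and every point has infinitely many petals.
\end{case}

Hypothesis (a) of Lemma \ref{lem:petals} holds. Declare two points equivalent if their sets of petals have a finite symmetric difference. This equivalence relation is $G$-invariant. Any finitely many equivalent points have a common petal, so the classes are finite by \eqref{eq:petal}. They are therefore singletons, and this is hypothesis (b).

\begin{case}
We have $\ell=1$ and every point has finitely many petals.
\end{case}

Join each point to its petals. This defines a $G$-invariant graph with finite degrees and no isolated vertex. Its connected components are blocks, so they are infinite. Let $\delta$ be the distance in this graph, with value $\infty$ between different connected components.

For $n\geq1$, the sphere of radius $n$ about a point is finite and non-empty. Having the same sphere of radius $n$ is thus a $G$-invariant equivalence relation with finite classes, so it is equality. Hence, for $u\neq u'$ and for every $n\geq1$, some point $z$ is at distance $n$ from exactly one of $u$ and $u'$. A given $z$ serves for at most two values of $n$. So infinitely many points $z$ are at finite distance from $\{u,u'\}$ and satisfy $\delta(z,u)\neq\delta(z,u')$.

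Let $U$ be finite, and enlarge it so that each of its points has a neighbour in $U$. For each pair of distinct points of $U$ choose a point $z$ as above. Since balls are finite, we can arrange that the chosen points $z_1,\dots,z_s$ satisfy $\delta(z_1,U)\geq2$ and $\delta(z_{j+1},U)\geq\delta(z_j,U)+2$. Set $V=U\cup\{z_1,\dots,z_s\}$ and let $g\in G_V$. The points of $V$ with a neighbour in $V$ are those of $U$, so $g$ preserves $U$. It then preserves the distance to $U$ and fixes each $z_j$. By the choice of the $z_j$, it cannot send a point of $U$ to another one.
\hfill$\Box$

\section{Groups with no algebraicity}\label{section:free}

We now establish the companion of Theorem \ref{thm:algebraic}.

\begin{theorem}\label{thm:free}
Let $G$ be a group on an infinite set $E$, with no algebraicity. Suppose that $G$ has an orbit $\Omega$ of $k$-element sets such that, for $\mathcal O=\{\Omega\}$, every point is alone in $E$. Then $G$ is locally rigid.
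\end{theorem}

We keep these hypotheses throughout the section; they imply $k\geq2$. Separation and components refer to $\mathcal O=\{\Omega\}$, so separating sets have $k-1$ elements.

\subsection{Adding points which are alone}

\begin{lemma}\label{lem:string}
Let $A$ be a finite set and let $C$ be an orbit of $G_{(A)}$ on $E\setminus A$. For every $N$ there are distinct points $c_1,\dots,c_N\in C$ and $(k-1)$-element sets $F_1,\dots,F_N$, disjoint from each other, from $A$ and from these points, such that
\begin{equation}\label{eq:ladder}
F_t\cup\{c_s\}\in\Omega\quad\text{if and only if}\quad s\leq t.
\end{equation}
\end{lemma}

\begin{proof}
Call a \emph{piece} any orbit of a group $G_{(A')}$ on $C\setminus A'$, where $A'\supseteq A$ is finite. Pieces are infinite. Let $Y$ be a piece, given by $A'$. Choose distinct $x,y\in Y$ and a set $F$ separating them. The orbits of $x$ and $y$ under $G_{(A'\cup F)}$ are pieces contained in $Y$. One of them consists of points $z$ with $F\cup\{z\}\in\Omega$, and the other of points $z$ with $F\cup\{z\}\notin\Omega$.

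Starting from $C$, iterate this splitting to depth $h$. In each of the $2^h$ final pieces, choose a point lying outside all the separating sets used. We obtain a tree of height $h$ for the relation $F\cup\{z\}\in\Omega$ between the chosen points and the separating sets. For $h$ large, Lemma \ref{lem:ladder} yields points $c_s\in C$ and sets $F_t$ avoiding them which satisfy \eqref{eq:ladder}. By \eqref{eq:ladder}, the $c_s$ are distinct.

Finally, apply Lemma \ref{lem:neumann} to the pointwise stabilizer of $\{c_1,\dots,c_N\}$, so as to move each $F_t$ in turn away from $A$ and from the preceding ones. This preserves \eqref{eq:ladder}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:alone}
Let $A$ be a finite set, let $C$ be an orbit of $G_{(A)}$ on $E\setminus A$, and let $n\geq1$. There are a finite set $D\subseteq E\setminus A$ and an $n$-element set $T\subseteq D\cap C$ such that:
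\begin{enumerate}[{(a)}]
\item each point of $T$ is separated from each other point of $A\cup D$ by a subset of $D$;
\item $D$ is the union of $k$ parts such that no subset of $A$ separates two points of the same part.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:string} gives arbitrarily long strings of width $k$, whose $t$-th cell consists of $c_t$ followed by an enumeration of $F_t$. Substrings inherit \eqref{eq:ladder}, so by Lemma \ref{lem:ramsey} we may suppose that each of these strings is chainable over $A$ in $(E,\Omega)$. There are finitely many possibilities for the trace of $\Omega$ on the union of $A$ and the first $k$ cells. We keep arbitrarily long strings for which it is the same.

It is convenient to index cells by rationals. Let $L=\{0,\dots,k-1\}$ and $E^*=A\cup(L\times\Q)$. We call $t$ the \emph{position} of $(l,t)$. Any finite subset of $E^*$ can be mapped into $E$ as follows: fix the points of $A$, send the positions increasingly to indices of one of our strings, and send $(l,t)$ to coordinate $l$ of the corresponding cell. For a $k$-element set $X\subseteq E^*$, put $e(X)=1$ if its image is in $\Omega$, and $e(X)=0$ otherwise. This does not depend on the choices made, and
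\begin{equation}\label{eq:invariance}
\text{$e(X)$ is unchanged by an increasing change of the positions in $X$.}
\end{equation}

From now on $c_t$ denotes $(0,t)$, and separation in $E^*$ is defined by means of $e$. It suffices to find a finite $D\subseteq L\times\Q$ and a set $T\subseteq D$ of $n$ points of the form $c_t$ which satisfy (a). Indeed, we can then map $A\cup D$ into $E$; the points of $T$ go into $C$, and (b) holds by \eqref{eq:invariance} if we divide $D$ according to the first coordinate.

By \eqref{eq:ladder}, the set $(L\setminus\{0\})\times\{1/2\}$ separates $c_0$ and $c_1$. Among the subsets of $L\times(\Q\setminus\{0,1\})$ which separate $c_0$ and $c_1$, choose one, $F$, with as few points as possible in positions between $0$ and $1$. Write
\[
F=F^-\cup S\cup F^+,
\]
where the positions are negative in $F^-$, between $0$ and $1$ in $S$, and larger than $1$ in $F^+$. Choose a rational $\varepsilon>0$ such that no position in $F$ belongs to $[-\varepsilon,0]$ or to $[1,1+\varepsilon]$. Set $c^-=c_{-\varepsilon}$ and $c^+=c_{1+\varepsilon}$.

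\begin{claim}\label{claim:minimal}
Let $f\in S$ and $F'=F\setminus\{f\}$. One of the sets $F'\cup\{c^-\}$, $F'\cup\{c_1\}$ separates $f$ and $c_0$. One of the sets $F'\cup\{c^+\}$, $F'\cup\{c_0\}$ separates $f$ and $c_1$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:minimal}.}
Suppose that the first assertion fails. Using \eqref{eq:invariance} to pass between the positions $-\varepsilon$ and $0$, we get
\begin{align*}
e(F'\cup\{c^-,c_0\})&=e(F'\cup\{c^-,f\})=e(F\cup\{c_0\}),\\
e(F'\cup\{c^-,c_1\})&=e(F'\cup\{c_0,c_1\})=e(F'\cup\{f,c_1\})=e(F\cup\{c_1\}).
\end{align*}
The two right-hand sides differ, so $F'\cup\{c^-\}$ separates $c_0$ and $c_1$. This set has fewer points than $F$ in positions between $0$ and $1$, contrary to the choice of $F$. The second assertion is proved in the same way, exchanging $c_0$ with $c_1$ and using $c^+$ in place of $c^-$.
\hfill$\Box$

\medskip
For $0\leq i\leq n$, let $S_i$ be obtained from $S$ by adding $i$ to all positions. We thus have an alternating sequence
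\[
c_0,\ S_0,\ c_1,\ S_1,\ \dots,\ c_n,\ S_n,\ c_{n+1}.
\]
Let $\Phi_1$ be the union of $F^-$ and the translate of $F^+$ by $n$. Let $\Phi_2$ be a set disjoint from $\Phi_1$, obtained from it by translating the first part further to the left and the second further to the right. Let $D$ consist of the alternating sequence, the sets $\Phi_1$ and $\Phi_2$, and the points $c_{-\varepsilon}$ and $c_{n+1+\varepsilon}$. Let $T=\{c_1,\dots,c_n\}$.

We check (a). Let $1\leq i\leq n$ and let $y\in A\cup D$ be distinct from $c_i$.

Suppose first that $y\in S_j$ with $j\in\{i-1,i\}$. Consider the increasing map which fixes the negative positions, adds $j$ to those in $[0,1]$, and adds $n$ to those larger than $1$. It carries $F\cup\{c^-,c_0,c_1,c^+\}$ into $D$. It sends some $f\in S$ to $y$, and it sends $c_0$ or $c_1$ to $c_i$. By Claim \ref{claim:minimal} and \eqref{eq:invariance}, a subset of $D$ separates $y$ and $c_i$.

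Otherwise, either $y\in A$ or the position of $y$ is outside the open interval $(i-1,i+1)$. Choose $\Phi\in\{\Phi_1,\Phi_2\}$ with $y\notin\Phi$. By \eqref{eq:invariance},
\[
e(\Phi\cup S_{i-1}\cup\{y\})=e(\Phi\cup S_i\cup\{y\}),
\]
whereas
\[
e(\Phi\cup S_{i-1}\cup\{c_i\})=e(F\cup\{c_1\})\neq e(F\cup\{c_0\})=e(\Phi\cup S_i\cup\{c_i\}).
\]
Hence one of the sets $\Phi\cup S_{i-1}$, $\Phi\cup S_i$ separates $y$ and $c_i$.
\end{proof}

Property (b) limits the harm which the new points can do to the old ones. This lets us treat several points in succession.

\begin{proposition}\label{prop:alone}
Every finite set $U$ has a finite superset $V_0$ such that each point of $U$ is alone in $V_0$, and any two points of $U$ are separated by a subset of $V_0\setminus U$.
\end{proposition}

\begin{proof}
Let $U=\{u_1,\dots,u_m\}$. For each pair of distinct points of $U$ choose a separating set. By Lemma \ref{lem:neumann}, applied to the pointwise stabilizer of the pair, we may take it disjoint from $U$. Let $A_0$ be the union of these sets.

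We define finite sets $A_0\subseteq A_1\subseteq\dots\subseteq A_m$ such that $A_i$ avoids $u_{i+1},\dots,u_m$. Given $A_{i-1}$, let $C_i$ be the orbit of $u_i$ under the pointwise stabilizer of $A_{i-1}\cup\{u_{i+1},\dots,u_m\}$. Apply Lemma \ref{lem:alone} to this set and to $C_i$, with $n=km$. We get sets $D_i$ and $T_i$, and we put $A_i=A_{i-1}\cup D_i$. By (a) of that lemma, the $km$ points of $T_i$ are alone in $A_i$.

\begin{claim}\label{claim:harm}
At most $k$ points are alone in $A_{i-1}$ but not in $A_i$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:harm}.}
Such a point $x$ satisfies $x\simeq_{A_i}y$ for some $y\in D_i$. If there were more than $k$ of them, two distinct ones $x,x'$ would be equivalent to points $y,y'$ in the same part of $D_i$. Let $F$ be a $(k-1)$-element subset of $A_{i-1}\setminus\{x,x'\}$. It separates neither $x$ from $y$, nor $y$ from $y'$, nor $y'$ from $x'$. So it does not separate $x$ from $x'$. Hence $x\simeq_{A_{i-1}}x'$, a contradiction.
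\hfill$\Box$

\medskip
Consequently each $T_i$ contains a point $v_i$ which is alone in $A_m$. Since $v_i\in C_i$, some $g_i\in G$ sends $u_i$ to $v_i$ and fixes $A_{i-1}\cup\{u_{i+1},\dots,u_m\}$ pointwise. In particular $g_i$ fixes $v_1,\dots,v_{i-1}$. So $g=g_m\cdots g_1$ sends each $u_i$ to $v_i$ and fixes $A_0$ pointwise. The set $V_0=g^{-1}(A_m)$ contains $U\cup A_0$ and has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
Let $U$ be finite, let $V_0$ be given by Proposition \ref{prop:alone}, and write $V_0\setminus U=\{w_1,\dots,w_s\}$. By Lemma \ref{lem:inflate}, we can replace each $w_j$ by a set $B_j$ of size $2^j$. Set $V=U\cup B_1\cup\dots\cup B_s$.

By (a) of that lemma, every $y\in V$ lies in a subset of $V$ of the form $g(V_0)$ with $g\in G_{(U)}$. A point $u\in U$ is alone in $g(V_0)$, so if $y\neq u$ then a subset of $V$ separates $u$ and $y$. Thus the points of $U$ are alone in $V$. For the same reason, any two of them are separated by a subset of $V\setminus U$.

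By (c) of the same lemma, the remaining components of $V$ are unions of sets $B_j$. Their sizes are therefore pairwise distinct and at least $2$. Let $\sigma\in G_V$. By Lemma \ref{lem:components}(a), $\sigma$ preserves $U$ and each of these components. Let $\tau$ be the permutation of $V$ which agrees with $\sigma$ on $V\setminus U$ and fixes $U$ pointwise. By Lemma \ref{lem:components}(b), $\tau$ respects $\mathcal O$, and hence so does $\tau^{-1}\sigma$. This last permutation is the identity on $V\setminus U$ and agrees with $\sigma$ on $U$. So, for $u\in U$, no subset of $V\setminus U$ separates $u$ and $\sigma(u)$. It follows that $\sigma(u)=u$.
\hfill$\Box$

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:transitive}}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Let $G$ be primitive and not monomorphic. If $G$ has algebraicity, Theorem \ref{thm:algebraic} applies.

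Otherwise, choose $k$ such that $G$ has more than one orbit of $k$-element sets. Let $\Omega$ be one of them and set $\mathcal O=\{\Omega\}$. If $E$ were a single component, then by Lemma \ref{lem:components}(b) every permutation would preserve $\Omega$, which is false. The components of $E$ are blocks, so by primitivity they are singletons. Theorem \ref{thm:free} applies.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:transitive}}
Let $K$ be the group of all permutations which preserve each $G$-orbit of finite sets. It is closed, it is orbit-equivalent to $G$, and it contains every group orbit-equivalent to $G$. It is transitive, it has no non-trivial finite block, and it has the same monomorphic components as $G$.

Suppose first that these components are not singletons. Being blocks, they are countably infinite. Order each of them as the rationals, and let $H$ consist of the members of $K$ which preserve the union of these orders. By Lemma \ref{lem:components}(b), $K$ contains every permutation which preserves each component. So $H$ is a closed proper subgroup of $K$.

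Let $g\in K$ and let $X$ be finite. For each component $C$, choose an order isomorphism of $C$ onto $g(C)$ which sends $X\cap C$ onto $g(X\cap C)$, and let $h$ be the union of these maps. Then $g^{-1}h$ preserves each component, so $h\in K$. Hence $h\in H$, and $h(X)=g(X)$. Thus $H$ and $K$ are two distinct closed groups orbit-equivalent to $G$.

\medskip
Suppose now that the components are singletons. Let $H$ be any closed group orbit-equivalent to $G$. We prove that $H=K$; this applies to $G$ as well, so it gives $H=G$. If $K$ has algebraicity, it is locally rigid by Theorem \ref{thm:algebraic}, and we conclude as in the proof of Theorem \ref{thm:conjecture}. So assume that $K$ has no algebraicity. Let $\overline u$ enumerate a finite set $U$. Since $H$ is closed, it suffices to show that the $K$-orbit $K\overline u$ is a single $H$-orbit.

Choose a finite set $\mathcal O$ of orbits and a finite set $W\supseteq U$ such that any two points of $U$ are separated by a subset of $W$. Let $k\geq1$ bound the sizes of the sets in these orbits. By orbit-equivalence, each $H$-orbit contained in $K\overline u$ contains a rearrangement of $\overline u$, so there are finitely many such orbits. Let $R$ be the structure whose relations are these $H$-orbits and the members of $\mathcal O$.

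Apply Lemma \ref{lem:inflate} to $K$, $R$ and the disjoint sets $\emptyset$ and $W$, with $n=k+|W|$. Let $V_1$ be the union of the resulting sets $B_w$. Each $B_w$ lies in a component of $V_1$. By (a) of that lemma, the sets $B_u$ for $u\in U$ lie in different components, and $\prod_{u\in U}B_u\subseteq K\overline u$. By (b), this product is contained in a single $H$-orbit.

Select one set $B_w$ in each component of $V_1$, in such a way that all the $B_u$ with $u\in U$ are selected. Cut the selected sets down to subsets $B'_w$ of pairwise distinct sizes, all at least $k$, and let $V$ be their union. By Lemma \ref{lem:components}(c), the $B'_w$ are the components of $V$. So $K_V$ preserves each of them.

Fix $\overline b\in\prod_{u\in U}B'_u$ and let $g\in K$. Choose $h\in H$ with $h(V)=g(V)$. Then $h^{-1}g\in K_V$, so $h^{-1}g(\overline b)$ is again in $\prod_{u\in U}B'_u$, and hence in $H\overline b$. Thus $g(\overline b)\in H\overline b$. We conclude that $K\overline u=K\overline b=H\overline b$, as required.
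\hfill$\Box$

\section{Conclusion}\label{section:conclusion}

\subsection{Automorphism groups of hypergraphs}
Every closed group is the automorphism group of a family of relations on tuples. One may ask when a single family of finite sets, that is, a \emph{hypergraph}, is enough. See \cite{DVS} for finite groups and \cite{LM} for infinite ones. For primitive groups of countable degree, Theorem \ref{thm:main} gives the complete answer.

\begin{corollary}\label{cor:hypergraph}
A closed primitive group on a countably infinite set is the automorphism group of a hypergraph with finite edges if and only if it is not one of the four groups of Theorem \ref{thm:cameron} other than the symmetric group.
\end{corollary}

\begin{proof}
A hypergraph preserved by a monomorphic group is preserved by all permutations. This settles the case of the five groups of Theorem \ref{thm:cameron}.

Let $G$ be closed, primitive and not monomorphic. Choose an orbit $\Omega$ of $k$-element sets which does not contain all of them. The group $K=\Aut(E,\Omega)$ is primitive and not monomorphic, so it is locally rigid. Write $E$ as an increasing union of finite sets $U_i$. Choose finite sets $V_i\supseteq U_i$, with $k<|V_1|<|V_2|<\cdots$, such that $K_{V_i}$ fixes $U_i$ pointwise. Take as edges the members of $\Omega$ and the $G$-images of the $V_i$.

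The group $G$ preserves this hypergraph. Conversely, let $f$ be an automorphism of it. Since $f$ preserves the sizes of the edges, $f\in K$, and for each $i$ there is a $g_i\in G$ with $f(V_i)=g_i(V_i)$. Then $f$ and $g_i$ agree on $U_i$. As $G$ is closed, $f\in G$.
\end{proof}

\subsection{A possible improvement of Theorem \ref{thm:main}}
One cannot ask that $G_V$ fix the whole of $V$. Indeed, consider the homogeneous structure whose finite restrictions are the sets of leaves of finite rooted binary trees. Every finite set with at least two elements contains two sibling leaves, and some automorphism exchanges them while fixing the rest of the set.

On the other hand, Theorem \ref{thm:free} uses a single orbit to separate all pairs of points, while Theorem \ref{thm:transitive} does not. This suggests the following question. By Theorem \ref{thm:algebraic}, only groups with no algebraicity need be considered.

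\begin{problem}
Let $G$ be a transitive group on an infinite set, with no non-trivial finite block, whose monomorphic components are singletons. Is $G$ locally rigid?
\end{problem}

\subsection{A possible extension to groups with finite blocks}
The hypothesis on blocks in Theorem \ref{thm:transitive} cannot be removed. Every set of vertices of a pentagon is preserved by a reflection, so the cyclic and dihedral groups of degree $5$ are orbit-equivalent. Their wreath products with the symmetric group on $\N$, acting on infinitely many disjoint pentagons, are then distinct closed orbit-equivalent groups. Yet their monomorphic components are singletons.

\begin{problem}
Let $H\leq G$ be closed orbit-equivalent transitive groups whose monomorphic components are singletons. Suppose that $G$ is oligomorphic. Is there a $G$-invariant partition into finite blocks such that $G$ is generated, as a closed group, by $H$ and by the members of $G$ which preserve every block?
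\end{problem}

\begin{thebibliography}{99}

\bibitem{cameron} P.J.~Cameron, Transitivity of permutation groups on unordered sets. Math. Z. 148 (1976), 127--139.

\bibitem{CNS} P.J.~Cameron, P.M.~Neumann, J.~Saxl, On groups with no regular orbits on the set of subsets. Arch. Math. 43 (1984), 295--296.

\bibitem{DVS} F.~Dalla Volta, J.~Siemons, Orbit equivalence and permutation groups defined by unordered relations. J. Algebraic Combin. 35 (2012), 547--564.

\bibitem{fraisse} R.~Fra\"{\i}ss\'e, Theory of relations. Revised edition, North-Holland, Amsterdam, 2000.

\bibitem{hodges} W.~Hodges, Model theory. Encyclopedia of Mathematics and its Applications 42, Cambridge University Press, Cambridge, 1993.

\bibitem{LPSW} C.~Laflamme, M.~Pouzet, N.~Sauer, R.~Woodrow, Siblings of an $\aleph_0$-categorical relational structure. arXiv:1811.04185, 2018.

\bibitem{LM} D.C.~Lockett, H.D.~Macpherson, Orbit-equivalent infinite permutation groups. J. Algebraic Combin. 38 (2013), 973--988.

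\bibitem{neumann} P.M.~Neumann, The structure of finitary permutation groups. Arch. Math. 27 (1976), 3--17.

\bibitem{OP} D.~Oudrar, M.~Pouzet, D\'ecomposition monomorphe des structures relationnelles et profil de classes h\'er\'editaires. arXiv:1409.1432, 2014.

\bibitem{PT} M.~Pouzet, N.M.~Thi\'ery, Some relational structures with polynomial growth and their associated algebras I: Quasi-polynomiality of the profile. Electron. J. Combin. 20(2) (2013), 35 pp.

\bibitem{seress} \'A.~Seress, Primitive groups with no regular orbits on the set of subsets. Bull. London Math. Soc. 29 (1997), 697--704.

\end{thebibliography}
\end{document}
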